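\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\add}{\mathrm{add}}
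\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\kmod}{\Bbbk\text{-}\mathrm{mod}}

\begin{document}

\title[Simple $2$-representations of arbitrary size]
{Simple $2$-representations of arbitrary size\\ for finitary $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study simple $2$-representations of an arbitrary finitary $2$-category with no finiteness
assumption on the categories acted upon. We prove a theorem of Wedderburn type: every such
$2$-representation lives on a finite extension of a simple ring, and the action is confined to a
finite system of bimodules over that ring. We determine the two-sided cells for which all simple
$2$-representations are inflations of finitary ones. For weakly fiat $2$-categories in
characteristic zero these are exactly the strongly regular cells, and their simple
$2$-representations are classified by Morita classes of simple algebras. In positive
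characteristic one further numerical condition is needed. There we also give a counterexample to
the classification theorem of Mazorchuk and Miemietz as originally stated.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This article determines the structure of the simple $2$-representations of an arbitrary finitary
$2$-category, with no restriction on the size of the categories acted upon.

The starting point is the classification theorem of Mazorchuk and Miemietz,
\cite[Theorem~18]{MM5}. It concerns a fiat $2$-category whose two-sided cells are strongly regular
and satisfy a numerical condition, and asserts that its simple transitive $2$-representations are
cell $2$-representations. A simple transitive $2$-representation has no proper nonzero invariant
ideals and is, by definition, {\em finitary}: it acts on the projective modules over a finite
dimensional algebra. Later work has mostly addressed the hypotheses on the $2$-category. The
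numerical condition and the involution are dropped in \cite{MM6}, general cells are reduced to
$\mathcal{H}$-cells in \cite{MMMZ,MMMTZ}, and projective functors without adjoints are treated in
\cite{MMZ}. Infinitely many indecomposables are allowed in \cite{Ma,MMV}. In all of these papers
the simple $2$-representations are Krull-Schmidt categories.

A simple module over a finite dimensional algebra is automatically finite dimensional. Nothing
similar holds for $2$-representations. Already the trivial $2$-category acts simply on the
projective modules over any simple ring, for example a Weyl algebra or a Leavitt algebra. In this
generality there need be neither indecomposable objects nor a dimension function, so the integer
matrices on which the known arguments rest are not available.

Our main result, Theorem~\ref{thmmain}, says that a simple ring is the only source of infinity.
Every simple $2$-representation of a finitary $2$-category acts on the projective modules over a
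ring $R$ which contains a simple subring $D$ and is finitely generated projective over $D$ on both
sides. The ring $R$ and all bimodules which represent $1$-morphisms lie in one rigid abelian
monoidal category of $D$-$D$-bimodules of finite length, and this category has a projective
generator. The length of $R$ is bounded in terms of the $2$-category alone, and $R$ is a finite
product of simple rings modulo a nilpotent ideal. No adjunctions and no conditions on cells are
assumed.

Theorem~\ref{thminfl} tells exactly when the simple ring splits off as a tensor factor, that is,
when all simple $2$-representations attached to a given cell are {\em inflations} of finitary ones.
For weakly fiat $2$-categories this becomes Theorem~\ref{thmfiat}. In characteristic zero it says
that all simple $2$-representations attached to a cell, of whatever size, are inflations of a cell
$2$-representation if and only if the cell is strongly regular. They are then classified by Morita
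classes of simple algebras. The finite dimensional case of the ``if'' part is
\cite[Theorem~18]{MM5}. Inflations by finite dimensional algebras were introduced in \cite{MM6},
which is the closest earlier work on this part.

In positive characteristic the exact criterion has one more ingredient, an equality of dimensions
which is automatic unless the characteristic divides a certain multiplicity. Some such hypothesis
is needed even for finitary $2$-representations. Subsection~\ref{s7.1} shows that
\cite[Theorem~18]{MM5}, which is stated over any algebraically closed field, fails in every
positive characteristic. Our proofs do not use that theorem.

The proof of the main result has two parts. The first transfers a simple $2$-representation to a
finite tensor category, namely the endomorphism category of a cell $2$-representation. Rigidity of
such categories is familiar in the presence of adjoints, see \cite{EO,DS}. Without adjoints, the
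model is the passage from the pentagon equation to Hopf algebras in \cite{BS,Da}, and our tool is
Tambara modules, see \cite{Ta,St}. The second part bounds the length of the translates of a simple
bimodule. Under finiteness assumptions, related results appear in \cite{Sk,CSZ}, and for modules
over Lie algebras in \cite{CCM,MaMM}. Both parts use the Perron-Frobenius Theorem, following the
idea of \cite[Lemma~12]{MM5}.

Section~\ref{s2} fixes conventions and derives the consequences of the Perron-Frobenius Theorem
which we need. The two parts of the proof occupy Sections~\ref{s3} and~\ref{s4}.
Section~\ref{s5} contains the main result and the criterion for inflations. Section~\ref{s6}
treats weakly fiat $2$-categories, and Section~\ref{s7} gives examples.

\section{Preliminaries}\label{s2}

\subsection{Notation}\label{s2.1}

We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic. Algebras are
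unital. An algebra is {\em simple} if it has exactly two two-sided ideals; it need not be artinian.
We write $\add(X)$ for the closure of $X$ under finite direct sums and direct summands.

Finitary and weakly fiat $2$-categories, cells and cell $2$-representations $\mathbf{C}_{\mL}$ are
as in \cite{MM5}. In particular, in a weakly fiat $2$-category every $1$-morphism has both adjoints.
We merge the objects of a finitary $2$-category $\cC$ and treat it as a monoidal category with unit
$\mathbbm{1}=\bigoplus_{\mathtt{i}}\mathbbm{1}_{\mathtt{i}}$, undefined compositions being zero.
Composition of $1$-morphisms is written as juxtaposition, and $\circ_0$ is horizontal composition.
Reversing composition of $1$-morphisms gives $\cC^{\mathrm{rev}}$. Commuting left and right actions
of $\cC$ amount to an action of the finitary $2$-category $\cC\boxtimes\cC^{\mathrm{rev}}$, whose
indecomposable $1$-morphisms are pairs of indecomposable $1$-morphisms of $\cC$.

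\subsection{Simple $2$-representations and inflations}\label{s2.2}

A {\em $2$-representation} is a $\Bbbk$-linear action of $\cC$ on an essentially small, idempotent
split, additive $\Bbbk$-linear category. Coherence isomorphisms are suppressed. A $2$-representation
is {\em simple} if it has exactly two $\cC$-invariant ideals. Thus the simple transitive
$2$-representations of \cite{MM5} are the simple finitary ones.

A {\em lax morphism} $\Theta:\bM\to\bN$ is a linear functor with unital and associative structure
maps $\rG\,\Theta X\to\Theta\,\rG X$, natural in $\rG$ and $X$. It is a {\em morphism} if the
structure maps are invertible. Morphisms and modifications form a category $\Hom_{\cC}(\bM,\bN)$.
A nonzero morphism from a simple $2$-representation is faithful. For finitary $\bN$ we denote by
$\overline{\bN}$ the abelianization. The action on it is right exact, and $\bN$ is its subcategory
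of projective objects.

Let $K\supset\Bbbk$ be a field, $\bN$ a $K$-linear $2$-representation and $A$ a $K$-algebra. The
{\em inflation} $\bN\otimes_KA$ is obtained by tensoring all morphism spaces of $\bN$ with $A$ and
splitting idempotents. If $\bN\otimes_KA$ is simple, then so are $\bN$ and $A$. The converse holds
when $K$ is the center of $A$, as in that case every ideal is extended from $\bN$.

\subsection{The apex}\label{s2.3}

Suppose that $\cC$ has a greatest two-sided cell $\mJ$, and let $\rF$ be the multiplicity free
direct sum of its elements. Then $\rF\rG$ and $\rG\rF$ lie in $\add(\rF)$ for all $\rG$. We say that
$\cC$ {\em satisfies $(*)$} if such a cell exists and
\begin{equation}\tag{$*$}
\rF\in\add(\rF\rG\rF)\quad\text{ for every nonzero $1$-morphism }\rG.
\end{equation}
In this case $\cC\boxtimes\cC^{\mathrm{rev}}$ satisfies $(*)$ as well.

\begin{lemma}\label{lem1}
Assume that $\cC$ has a simple $2$-representation $\bM$ which annihilates no nonzero $2$-morphism.
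Then $\cC$ satisfies $(*)$ and every nonzero $2$-ideal of $\cC$ contains $\id_{\rF}$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be nonzero $2$-morphisms. The morphisms $f$ of $\bM$ with
$\alpha\circ_0\rG f=0$ for all $\rG$ form a proper invariant ideal, which must be zero. Taking for
$f$ a nonzero component of $\beta$, we find $\rG$ such that
\begin{equation}\label{eq1}
\alpha\circ_0\id_{\rG}\circ_0\beta\neq0.
\end{equation}
For identity $2$-morphisms this shows that any two cells have a common upper bound, so there is a
greatest cell $\mJ$. It also shows that $\rF\rG\rF\neq0$ for $\rG\neq0$. Since $\add(\rF\rG\rF)$ is
stable under composition on both sides, $(*)$ follows.

Suppose that a nonzero $2$-ideal does not contain $\id_{\rF}$. Then it contains no $\id_{\rG}$ with
$\rG\in\mJ$, so its restriction to $\add(\rF)$ lies in the radical and is nilpotent. By \eqref{eq1},
this restriction contains some $\alpha\neq0$, and there are nonzero horizontal compositions with
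arbitrarily many factors $\alpha$. By the interchange law, such a composition with $n$ factors
$\alpha$ is a vertical composition of $n$ elements of the restriction. This is a contradiction.
\end{proof}

Given any simple $\bM$, we can apply the lemma to $\cC$ modulo the kernel of $\bM$. We see that
there is a greatest two-sided cell $\mJ$ not annihilating $\bM$. As in \cite{CM}, we call it the
{\em apex} of $\bM$. We also see that the kernel of $\bM$ is the unique maximal $2$-ideal containing
no $\id_{\rG}$ with $\rG\in\mJ$. Hence all simple $2$-representations with apex $\mJ$ factor through
the same quotient of $\cC$, the {\em $\mJ$-simple quotient}.

\begin{lemma}\label{lem2}
Assume $(*)$, and let $\bM$ be a simple $2$-representation not annihilated by $\rF$. Then $\rF$ acts
by a faithful functor and $\bM=\add(\rF X)$ for every $X\neq0$.
\end{lemma}

\begin{proof}
The morphisms annihilated by $\rF$ form a proper invariant ideal. The morphisms which factor through
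$\add(\rF X)$ then form a nonzero invariant ideal.
\end{proof}

\subsection{Consequences of the Perron-Frobenius Theorem}\label{s2.4}

Assume $(*)$. The map $x\mapsto\rF x\rF$ on the real span of $\mJ$ in the split Grothendieck ring
has a strictly positive matrix. Let $w=\sum_{\rG\in\mJ}w_{\rG}\rG$, with all $w_{\rG}>0$, span its
Perron-Frobenius eigenspace. Left and right multiplication by $\rF$ preserve this line. Computing
$w\rF w$ in two ways shows that they act on it by the same scalar, so
\begin{displaymath}
\rF w=w\rF=\lambda w\quad\text{ for some }\lambda>0.
\end{displaymath}

\begin{lemma}\label{lem3}
Let $\varphi$ be an additive real function on the isomorphism classes of objects of a
$2$-representation. Assume that $\varphi(\rF X)-\lambda\varphi(X)$ is nonnegative for all $X$, or
nonpositive for all $X$. Then it vanishes whenever $X$ is a summand of an object $\rF Y$.
\end{lemma}

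\begin{proof}
Call the difference $\delta(X)$. From $\rF w=\lambda w$ we get
$\sum_{\rG}w_{\rG}\,\delta(\rG Y)=0$. As $\delta$ is additive and does not change sign, the claim
follows.
\end{proof}

Let $\bN$ be a Krull-Schmidt $2$-representation on which $\rF$ is faithful. Denote by $|X|$ the
number of indecomposable summands of $X$ and set $d(X)=\sum_{\rG}w_{\rG}|\rG X|$. This function is
additive, is positive on nonzero objects, and satisfies $d(\rF X)=\lambda d(X)$.

We call a morphism {\em split} if it is a direct sum of an isomorphism and a zero morphism. The next
lemma is a version of \cite[Lemma~12]{MM5} and \cite[Theorem~11]{KMMZ}.

\begin{lemma}\label{lem4}
If the radical of $\bN$ contains no nonzero invariant ideal, then $\rF f$ is split for every
morphism $f$ in $\bN$.
\end{lemma}

\begin{proof}
Every morphism $g$ is isomorphic to $\id_Y\oplus r$ with $r$ in the radical, and $Y$ is unique up to
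isomorphism. Set $\varphi(g)=d(Y)$. Then $\varphi(\rF g)=\lambda\varphi(g)+\varphi(\rF r)$.
Now take $g=\rF f$. Lemma~\ref{lem3}, applied to the category of morphisms of $\bN$, gives
$\varphi(\rF r)=0$. So $\rF r$ is in the radical. Since $\rG\rF\in\add(\rF)$ for all $\rG$, the
invariant ideal generated by $\rF r$ is in the radical too. Hence $\rF r=0$ and $r=0$.
\end{proof}

\section{Transfer to a finite tensor category}\label{s3}

In this section $\mJ$ is the apex of some simple $2$-representation, and $\cC$ is replaced by its
$\mJ$-simple quotient. The cell $\mJ$ is idempotent by $(*)$. Different left (or right) cells in an
idempotent two-sided cell are incomparable, see \cite[Corollary~19]{KM}. Fix a left cell
$\mL\subset\mJ$. Then $\add(\mL)$ is invariant and
\begin{displaymath}
\bP:=\mathbf{C}_{\mL}=\add(\mL)/\mathbf{I}
\end{displaymath}
for a nilpotent ideal $\mathbf{I}$. This is a simple finitary $2$-representation with apex $\mJ$.
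Fix $X_0$ with $\bP=\add(X_0)$.

Set $\bS:=\add(\rF)$. By Lemma~\ref{lem1}, this is a simple $2$-representation of
$\cC\boxtimes\cC^{\mathrm{rev}}$. In particular, left composition with $\rF$ is faithful on $\bS$.
Applying Lemma~\ref{lem4} to projective presentations gives
\begin{equation}\label{eq2}
\rF Z\in\bP\ \text{ for }Z\in\overline{\bP},\qquad\qquad
\rF Z\rF\in\bS\ \text{ for }Z\in\overline{\bS}.
\end{equation}

\subsection{Auxiliary lemmata}\label{s3.1}

\begin{lemma}\label{lem5}
Let $\bN$ be a finitary $2$-representation on which $\rF$ is faithful. Let
$\Theta:\bP\to\overline{\bN}$ be a lax morphism with epimorphic structure maps such that
$\rF\,\Theta X\in\bN$ for all $X$. Then $\Theta$ is a morphism from $\bP$ to $\bN$.
\end{lemma}

\begin{proof}
Write $\theta_{\rG,X}$ for the structure maps and set $\varphi(X)=d(\rF\,\Theta X)$. The map
$\rF\theta_{\rF,X}$ is an epimorphism between projective objects, so
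$\varphi(\rF X)\leq\lambda\varphi(X)$. By Lemmata~\ref{lem2} and~\ref{lem3} we have equality, and
hence $\rF\theta_{\rF,X}$ is invertible. If $f$ is a morphism in $\bN$ with $\theta_{\rF,X}f=0$,
then $\rF f=0$ and thus $f=0$. Therefore $\theta_{\rF,X}$ is invertible. In particular, $\Theta$
takes values in $\bN$, and $\theta_{\rG,X}$ is invertible for $\rG\in\add(\rF)$. For general $\rG$
use $\theta_{\rG\rF,X}=\theta_{\rG,\rF X}\circ\rG\theta_{\rF,X}$ and $\bP=\add(\rF X_0)$.
\end{proof}

\begin{lemma}\label{lem6}
There is $\kappa\in\Hom_{\cC}(\bP,\bS)$ with $\add(\kappa(X_0))=\bS$.
\end{lemma}

\begin{proof}
For $\rH\in\add(\mL)$ choose $\alpha_{\rH}:\rH'\to\rH$ in $\mathbf{I}$ through which all elements of
$\mathbf{I}$ with target $\rH$ factor. Let $Z_{\rH}\in\overline{\bS}$ be its cokernel. The functor
$\rH\mapsto Z_{\rH}$ annihilates $\mathbf{I}$, and invariance of $\mathbf{I}$ gives natural
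epimorphisms $\rG Z_{\rH}\to Z_{\rG\rH}$. By \eqref{eq2} and Lemma~\ref{lem5}, the functor
$\kappa_0(\rH)=Z_{\rH}\rF$ is a morphism from $\bP$ to $\bS$. If it were zero, then all
$\alpha_{\rH}\circ_0\id_{\rF}$ would be epimorphisms. This is impossible, as $\mathbf{I}$ is
nilpotent and $\rH\rF\neq0$ for $\rH\neq0$. By $(*)$, we can take $\kappa=\kappa_0({}_-)\rF$.
\end{proof}

\subsection{Tambara modules}\label{s3.2}

A lax morphism $\Theta:\bP\to\overline{\bP}$ is the same thing as a bilinear functor
$V(X,Y)=\Hom(X,\Theta Y)$ with finite dimensional values, together with coherent maps
$V(X,Y)\to V(\rG X,\rG Y)$, $v\mapsto\rG v$. Such a datum is called a {\em Tambara module}.

A {\em triple} $(g,\rG,f)$ consists of a $1$-morphism $\rG$ and of morphisms $f:X_0\to\rG X_0$ and
$g:\rG X_0\to X_0$. It acts on $V(X_0,X_0)$ by $v\mapsto g\cdot\rG v\cdot f$. Sums and products of
these operators are again given by triples. Each of them is a sum of operators with indecomposable
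$\rG$, and these depend bilinearly on $f$ and $g$. So, if we identify triples which act equally on
all Tambara modules, we obtain a finite dimensional algebra $\Lambda$.

The triples with $\rG=\mathbbm{1}$ recover the functor $V$. The other triples recover the maps
$v\mapsto\rG v$, because $\rG X_0\in\add(X_0)$. Therefore Tambara modules form a full subcategory of
$\Lambda\text{-}\mathrm{mod}$ which is closed under subquotients. The submodules of the identity
morphism $\Id$ are the invariant ideals of $\bP$, so $\Id$ is a simple $\Lambda$-module.

\begin{proposition}\label{prop7}
The category $\mT=\mT_{\mL}:=\Hom_{\cC}(\bP,\bP)$ is a finite tensor category. Its short exact
sequences split when evaluated at any object of $\bP$.
\end{proposition}

\begin{proof}
A quotient of $\Phi\in\mT$ has epimorphic structure maps, so it lies in $\mT$ by \eqref{eq2} and
Lemma~\ref{lem5}. In particular, its values are projective, and the corresponding short exact
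sequence splits at each object. The Five Lemma now shows that the kernel lies in $\mT$. Thus $\mT$
is closed under sums and subquotients in $\Lambda\text{-}\mathrm{mod}$, that is,
$\mT=(\Lambda/\mathfrak{a})\text{-}\mathrm{mod}$ where $\mathfrak{a}$ is the annihilator of $\mT$.
Composition is exact in both variables and the unit is simple. It remains to prove rigidity.

Let $\Phi\in\mT$ and consider the Tambara module $\Phi^{\vee}(X,Y)=\Hom(\Phi X,Y)$. We claim that it
is annihilated by $\mathfrak{a}$. Fix a triple $(g,\rG,f)$ in $\mathfrak{a}$. Call a morphism with
source $\rG Y$ {\em special} if it has the form
\begin{displaymath}
\rG Y\xrightarrow{\ \rG s\ }\rG\Psi X_0\cong\Psi\rG X_0\xrightarrow{\ \Psi g\ }\Psi X_0,
\qquad\text{ where }\Psi\in\mT\text{ and }s:Y\to\Psi X_0 .
\end{displaymath}
Taking a finite direct sum of such $\Psi$, we find a special morphism $a_Y$ through which all
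special morphisms with source $\rG Y$ factor. By Lemma~\ref{lem4}, $\rF a_Y$ is split. Set
$\varphi(Y)=d(\mathrm{im}\,\rF a_Y)$. This is independent of the choice of $a_Y$ and additive in $Y$.

The matrix of $\Phi$ on the split Grothendieck group of $\bP$ commutes with the strictly positive
matrix of $\rF$. Hence there are a scalar $c$ and a strictly positive vector $u$ with $\Phi u=cu$
and $d\circ\Phi=cd$. Under $\Phi\rG Y\cong\rG\Phi Y$, the morphism $\Phi a_Y$ is special, so it
factors through $a_{\Phi Y}$. This gives $\varphi(\Phi Y)\geq c\varphi(Y)$ for all $Y$. Evaluation
at $u$ shows that equality always holds. Therefore the split morphisms $\rF a_{\Phi Y}$ and
$\rF\Phi a_Y$ have the same kernel.

As our triple lies in $\mathfrak{a}$, we have $a_{X_0}\circ f=0$ and so $\Phi a_{X_0}\circ\Phi f=0$.
By the previous paragraph and faithfulness of $\rF$, it follows that $a_{\Phi X_0}\circ\Phi f=0$.
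For any $v:\Phi X_0\to X_0$, the morphism $g\circ\rG v$ is special, with $\Psi=\Id$. Hence
$g\circ\rG v\circ\Phi f=0$, which proves the claim.

Thus $\Phi^{\vee}\in\mT$. This means that $\Phi$ has a right adjoint and that the induced lax
structure on this adjoint is invertible. The unit and the counit are then modifications, see
\cite{Ke}. We have only used that $\bP$ is simple and finitary with apex $\mJ$. So the argument
applies to $\bP^{\mathrm{op}}$, with the $2$-morphisms of $\cC$ reversed, and gives left adjoints.
\end{proof}

Let $Q$ be the multiplicity free projective generator of $\mT$. In a finite tensor category the
projective objects form an ideal closed under duals, and the product of $Q$ with a nonzero object,
in either order, is a projective generator, see \cite[Sections~4.2 and~6.1]{EGNO}. Let $\cT$ be
$\add(\Id\oplus Q)$ with composition reversed. This is a weakly fiat $2$-category which satisfies
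$(*)$, with $Q$ in the role of $\rF$.

\subsection{The transfer}\label{s3.3}

Let $\bM$ be a simple $2$-representation with apex $\mJ$. For $\kappa\in\Hom_{\cC}(\bP,\bS)$ and
$X\in\bM$ set $\kappa_X:=\kappa({}_-)X\in\Hom_{\cC}(\bP,\bM)$. Denote by $\bM^{\flat}$ the additive
closure of all $\kappa_X$. It is nonzero by Lemma~\ref{lem6}, and $\mT$ acts on it by
precomposition. For $Y\in\bP$ and $\Psi\in\Hom_{\cC}(\bP,\bM)$ we have $\kappa_Y\in\mT$, and the
structure maps of $\Psi$ give an isomorphism
\begin{equation}\label{eq3}
\kappa_{\Psi Y}\cong\Psi\circ\kappa_Y,
\end{equation}
natural in $\Psi$ and $Y$.

\begin{proposition}\label{prop8}
We have $\bP^{\flat}=\add(Q)$. Moreover, $\bM^{\flat}$ is a simple $2$-representation of $\cT$ which
is not annihilated by $Q$.
\end{proposition}

\begin{proof}
An epimorphism $Q\to\Id$ splits at $Y$. By \eqref{eq3}, $\kappa_Y$ is then a summand of
$Q\circ\kappa_Y$, and so is projective. As $\bP^{\flat}$ is nonzero and stable under precomposition,
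it equals $\add(Q)$.

Let $\mathbf{J}$ be a nonzero $\cT$-invariant ideal of $\bM^{\flat}$. The components of all
modifications in $\mathbf{J}$ generate a nonzero $\cC$-invariant ideal of $\bM$. So for $X\in\bM$
we can write $\id_X=\sum_i a_i\,(\eta_i)_{Y_i}\,b_i$ with $\eta_i\in\mathbf{J}$. Apply the functor
$X\mapsto\kappa_X$. By \eqref{eq3}, it sends $(\eta_i)_{Y_i}$ to the translate of $\eta_i$ by
$\kappa_{Y_i}\in\add(Q)$, which lies in $\mathbf{J}$. Hence $\mathbf{J}$ contains the identity of
every $\kappa_X$. Finally, $\Psi\circ Q\neq0$ for $\Psi\neq0$, since $\Psi$ is faithful.
\end{proof}

A modification is determined by its component at $X_0$, which is subject only to linear equations.
Consequently, for a simple inflation we have
\begin{equation}\label{eq4}
(\bN\otimes_KA)^{\flat}\simeq\bN^{\flat}\otimes_KA.
\end{equation}

\section{Translates of a simple object}\label{s4}

In this section $\cD$ is a weakly fiat $2$-category satisfying $(*)$, and $\mJ$, $\rF$, $w$ and
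$\lambda$ refer to $\cD$. Taking adjoints permutes $\mJ$, so $\rF$ is self-adjoint. Let $\cD$ act on
a $\Bbbk$-linear abelian category $\mA$, necessarily by exact functors. We assume that $\rF$
annihilates no nonzero object of $\mA$. Equivalently, the counit $\rF\rF V\to V$ is an epimorphism
for all $V$. For a simple object $L\in\mA$, let $\langle L\rangle$ be the full subcategory of all
subquotients of the objects $\rG L$.

\subsection{The case of scalar endomorphisms}\label{s4.1}

\begin{lemma}\label{lem9}
Assume that $\mA$ and the action are linear over a field $K\supset\Bbbk$ and that $\End(L)=K$. Then
every object of $\langle L\rangle$ has finite length and is a quotient of a finite direct sum of
copies of $\rF L$.
\end{lemma}

\begin{proof}
Let $\rG$ and $\rE$ be $1$-morphisms and $N\subset\rE L$. Each $2$-morphism $\rG\to\rE$ induces a map
$\rG L\to\rE L/N$. Let $h_{\rG}(N)$ be the dimension of the $K$-span of these maps. It is additive
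in $\rG$, and adjunction gives $h_{\rG}(\rF N)=h_{\rF\rG}(N)$. Hence
\begin{displaymath}
h(N):=\sum_{\rG\in\mJ}w_{\rG}h_{\rG}(N)\qquad\text{ satisfies }\qquad h(\rF N)=\lambda h(N).
\end{displaymath}
Put $\omega=\min_{\rG}w_{\rG}$. Fix a $1$-morphism $\rH$ and define, for $U\subset\rH L$,
\begin{displaymath}
r(U):=\inf\{\lambda^{-n}h(N)\ :\ n\geq0,\ N\subset\rF^n\rH L,\ N\cap\rF^nU=0\}.
\end{displaymath}
These numbers are nonnegative. Taking $n=0$ and $N=0$ bounds them independently of $U$. Now let
$U\subsetneq U'\subset\rH L$, and let $N\subset\rF^n\rH L$ satisfy $N\cap\rF^nU'=0$. Set
$j=h_{\rF}(N+\rF^nU)$.

We first bound $j$ from below. Put $V=U'/U$. Let $e_{\rG}(\rE)$ be the dimension of the $K$-span of
the maps $\rG V\to\rE V$ induced by $2$-morphisms. Suppose that a $K$-linear combination $\beta$ of
$2$-morphisms $\rG\to\rF^n$ maps $\rG\rH L$ into $N+\rF^nU$. Then it maps $\rG U'$ into
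$(N+\rF^nU)\cap\rF^nU'=\rF^nU$, so $\beta_V=0$. Therefore
\begin{displaymath}
h_{\rG\rH}(N+\rF^nU)\ \geq\ e_{\rG}(\rF^n)\ =\ e_{\rF^n\rG}(\mathbbm{1}).
\end{displaymath}
Sum over $\rG\in\mJ$ with weights $w_{\rG}$. The right hand side gives
$\lambda^n\sum_{\rG}w_{\rG}e_{\rG}(\mathbbm{1})$, which is at least $\lambda^n\omega$ because the
counit $\rF\rF V\to V$ is nonzero. Since $\rG\rH\in\add(\rF)$, the left hand side gives at most $Cj$
for a constant $C>0$ depending only on $\rH$. So $j\geq\lambda^n\omega/C$.

Next we enlarge $N$. We have $j=h_{\mathbbm{1}}(\rF N+\rF^{n+1}U)$. Choose $2$-morphisms
$\alpha_1,\dots,\alpha_j:\mathbbm{1}\to\rF^{n+1}\rH$ which induce linearly independent maps
\begin{displaymath}
L\to\rF^{n+1}\rH L/(\rF N+\rF^{n+1}U).
\end{displaymath}
As $L$ is simple with $\End(L)=K$, these maps together embed $L^{\oplus j}$. Let
$W\cong L^{\oplus j}$ be the sum of the images of the $(\alpha_i)_L$ and set $N'=\rF N\oplus W$.
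Then $N'\cap\rF^{n+1}U=0$. For some $\rG\in\mJ$ there is $\beta:\rG\to\mathbbm{1}$ with
$\beta_L\neq0$. The $j$ maps $(\alpha_i\beta)_L$ are linearly independent modulo $\rF N$ and vanish
modulo $N'$. Thus $h(N')\leq\lambda h(N)-j\omega$. With $\varepsilon=\omega^2/(C\lambda)$ this gives
\begin{equation}\label{eq5}
\lambda^{-n-1}h(N')\leq\lambda^{-n}h(N)-\varepsilon .
\end{equation}
It follows that $r(U)\leq r(U')-\varepsilon$. Hence $\rH L$ has finite length.

Suppose finally that every map $\rF L\to U'$ has image in $U$. By adjunction, every map
$L\to\rF^{n+1}U'$ then has image in $\rF^{n+1}U$. The object $N'\cap\rF^{n+1}U'$ embeds into
$N'/\rF N\cong L^{\oplus j}$, so it is a sum of copies of $L$. It therefore lies in $\rF^{n+1}U$ and
is zero. Now \eqref{eq5} gives $r(U')\leq r(U')-\varepsilon$, which is absurd. So every $U'$ is a
sum of images of $\rF L$.
\end{proof}

\subsection{The general case}\label{s4.2}

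\begin{proposition}\label{prop10}
Let $L$ be any simple object of $\mA$.
\begin{enumerate}[$($i$)$]
\item\label{prop10.1} The length of $\rG L$ is bounded by a constant depending only on $\cD$ and $\rG$.
\item\label{prop10.2} The object $\rF L$ is a projective generator of $\langle L\rangle$, and
$\add(\rF V)=\add(\rF L)$ for every nonzero $V\in\langle L\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may replace $\mA$ by $\langle L\rangle$, which is essentially small in all cases we consider. Let
$\Delta=\End(L)$ and let $K$ be its center. The objects of $\mA$ with an action of $\Delta$ form a
$K$-linear abelian category $\mA_{\Delta}$ on which $\cD$ acts. In it, $L$ is simple with
endomorphism algebra $K$. Call the simple subquotients of the objects $\rG L$ in $\mA_{\Delta}$
{\em layers}. By Lemma~\ref{lem9}, $\rG L$ has a finite filtration by layers, and each layer is a
quotient of some $(\rF L)^{\oplus n}$. We claim that every layer $V$ is a finite direct sum of
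simple objects of $\mA$.

Let $\mA'$ be the ind-completion of $\mA$, see \cite[Section~8.6]{KS}. This is a Grothendieck
category containing $\mA$ as a full exact subcategory. In it, objects of $\mA$ are finitely
generated and simple objects of $\mA$ stay simple. The action extends to $\mA'$, and the counit
remains an epimorphism. By Lemma~\ref{lem9} for $\mA'_{\Delta}$, every $\Delta$-stable subobject of
$V$ in $\mA'$ is an image of some $(\rF L)^{\oplus n}$, and so belongs to $\mA$. Thus $V$ is also a
layer for $\mA'$.

If $V$ has a simple subobject, then its socle in $\mA'$ is nonzero and $\Delta$-stable. So $V$ is
semisimple and finitely generated, and the claim holds for $V$. This is true for every $\mA$.
Passing to opposite categories, we see that the claim also holds for every layer which has a simple
quotient. We apply this last statement to $\mA'$, where the finitely generated object $V$ does have
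a simple quotient. This proves the claim.

So $\rG L$ has finite length, and each composition factor $S$ is a quotient of $\rF L$. By
adjunction, $L$ embeds into $\rF S$. Let $\mu(\rG)$ be the multiplicity of $L$ in $\rG L$. If
$\rF\rF$ is a summand of $\rF^{\oplus a}$, then $\mu(\rF)^2\leq\mu(\rF\rF)\leq a\mu(\rF)$, so
$\mu(\rF)\leq a$. If $\rF\rG$ is a summand of $\rF^{\oplus b}$, then the length of $\rG L$ is at
most $\mu(\rF\rG)\leq ab$. This proves claim~\eqref{prop10.1}.

The $2$-representation $\bN=\add(\rF L)$ is now Krull-Schmidt with nilpotent radical. A nonzero
invariant ideal contains a nonzero map $\rF L\to\rF L$. The adjoint map $e:\rF^2L\to L$ is an
epimorphism, and the ideal contains the epimorphisms $\rF^ne$ for all $n\geq1$. Composing these, we
see that the ideal is not nilpotent. So Lemma~\ref{lem4} applies to $\bN$. In particular,
$\rF^2e$ is a split epimorphism, and our ideal contains the identity of $\rF^2L$. Hence $\bN$ is
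simple.

Let $X\in\bN$. If $U\subset X$ is the image of a morphism in $\bN$, then $\rF U$ is a summand of
$\rF X$ by Lemma~\ref{lem4}. By adjunction, every map $\rF L\to X/U$ then lifts to $X$. Every simple
subobject of $X/U$ is an image of $\rF L$, so its preimage in $X$ is again the image of a morphism
in $\bN$. By induction on the length, all subobjects of $X$ are such images. Each object of
$\langle L\rangle$ is a subquotient of some $X\in\bN$. Therefore $\rF$ sends short exact sequences
in $\langle L\rangle$ to split sequences in $\bN$, and
$\Hom(\rF L,{}_-)\cong\Hom(L,\rF\,{}_-)$ is exact on $\langle L\rangle$. For $V\neq0$ we obtain
$\bN\supset\add(\rF V)\supset\add(\rF\rF V)=\bN$ from Lemma~\ref{lem2}. This proves
claim~\eqref{prop10.2}.
\end{proof}

\section{Structure of simple $2$-representations}\label{s5}

\subsection{Finite systems of bimodules}\label{s5.1}

Let $D$ be a simple $\Bbbk$-algebra. A {\em finite system} over $D$ is a full subcategory $\mB$ of
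$D$-$D$-bimodules such that
\begin{itemize}
\item every object of $\mB$ has finite length and is finitely generated projective both as a left
and as a right $D$-module;
\item $\mB$ contains $D$ and is closed under finite direct sums, subquotients, $\otimes_D$ and both
duals;
\item $\mB$ has a projective generator.
\end{itemize}
In particular, $\mB$ has finitely many simple objects. The smallest example is $\add(D)$. The
bimodules twisted by a finite group of automorphisms of $D$ generate another.

\subsection{Main result}\label{s5.2}

\begin{theorem}\label{thmmain}
Let $\cC$ be any finitary $2$-category and $\bM$ any simple $2$-representation of $\cC$. Then there
are a $\Bbbk$-algebra $R$, a simple unital subalgebra $D\subset R$ and a finite system $\mB$ over
$D$ with the following properties.
\begin{enumerate}[$($i$)$]
\item\label{thmmain.1} We have $\bM\simeq R\text{-}\mathrm{proj}$ and $R\in\mB$. Every $1$-morphism
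acts by tensoring with an $R$-$R$-bimodule whose restriction to $D$ belongs to $\mB$.
\item\label{thmmain.2} The length of $R$ as a $D$-$D$-bimodule is bounded by a constant depending
only on $\cC$.
\item\label{thmmain.3} The algebra $R$ has a nilpotent ideal, the quotient by which is a finite
product of simple algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{s3} for the apex of $\bM$. By Proposition~\ref{prop8} and
Lemma~\ref{lem2}, we have $\bM^{\flat}\simeq E\text{-}\mathrm{proj}$ for some algebra $E$. We denote
an object of $\mT$ and the $E$-$E$-bimodule by which it acts by the same letter, and write
$\otimes_E$ as juxtaposition. Because of the adjunctions, these bimodules are finitely generated
projective on both sides, and both duals of $Q$ are isomorphic to $Q$. By Lemma~\ref{lem2}, $Q$ is a
progenerator as a left module, and hence also as a right module. So Proposition~\ref{prop10} applies
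to the left, to the right and to the two-sided action of $\cT$ on bimodules.

{\em Step 1: the simple algebra.} Choose a maximal ideal $\mathfrak{m}$ of $E$ and set
$D=E/\mathfrak{m}$. This is a simple $E$-$E$-bimodule. Let $\mE=\langle D\rangle$, formed with
respect to the two-sided action. Right multiplication defines a bimodule map
\begin{displaymath}
E\to\Hom_E(Q,Q/\mathfrak{m}Q)\cong QDQ.
\end{displaymath}
Its kernel corresponds to the ideal of those morphisms in $\bM^{\flat}$ which $Q$ sends into the
ideal given by $\mathfrak{m}$. That ideal is proper and invariant, and hence zero. Thus $E\in\mE$.
Proposition~\ref{prop10}\eqref{prop10.2} now gives
\begin{displaymath}
\add(QDQ)=\add(QEQ)=\add(Q).
\end{displaymath}
So $Q$ is a projective generator of $\mE$. As $QQ\in\add(Q)$, the category $\mE$ is closed under
$\otimes_E$.

The left $D$-module $DQ$ is nonzero and finitely generated projective. Since $D$ is simple, it is a
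progenerator. Hence $QD$ and $QDQ=QD\otimes_DDQ$ have the same additive closure as left
$E$-modules. It follows that $QD$ is a progenerator of $E\text{-}\mathrm{proj}$.

{\em Step 2: the finite system.} Let $\mB$ consist of all $V\in\mE$ with
$\mathfrak{m}V=V\mathfrak{m}=0$. Its objects have finite length. It is closed under sums,
subquotients and $\otimes_D$, and it has the projective generator $DQD$.

Let $V\in\mB$. Then $V$ is a quotient of some $(DQ)^{\oplus n}$, so it lies in the category
$\langle D\rangle$ formed with respect to the right action alone. By
Proposition~\ref{prop10}\eqref{prop10.2}, we have $V\otimes_DDQ=VQ\in\add(DQ)$. As $DQ$ is a left
progenerator, $V$ is a finitely generated projective left $D$-module. Its dual $\Hom_D(V,D)$ embeds
into $\Hom_E(Q,D)^{\oplus n}\cong(QD)^{\oplus n}$, and so belongs to $\mB$. The same holds on the
other side. Thus $\mB$ is a finite system.

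{\em Step 3: return to $\bM$.} Let $\Psi\in\bM^{\flat}$ correspond to the projective module $QD$.
The algebra $D$ acts on $\Psi$ from the right by modifications. Set $X=\Psi X_0$ and
$R=\End(X)^{\mathrm{op}}$. Then $D\subset R$. As $\rF X\cong\Psi\rF X_0\in\add(X)$, we have
$\bM=\add(X)\simeq R\text{-}\mathrm{proj}$. A $1$-morphism $\rG$ acts by the bimodule
$\Hom(X,\rG X)\cong\Hom(\Psi X_0,\Psi\rG X_0)$.

Take $\kappa$ from Lemma~\ref{lem6}. The corresponding functor from $\bM$ to $\bM^{\flat}$ is
faithful, because $\rF\in\add(\kappa(X_0))$. Set $\Phi=\kappa_{X_0}$ and $\Phi'=\kappa_{\rG X_0}$,
both in $\add(Q)$. By \eqref{eq3}, we get an embedding of $D$-$D$-bimodules
\begin{displaymath}
\Hom(X,\rG X)\hookrightarrow\Hom_E(\Phi QD,\Phi'QD)\cong\Hom_E(D,Q\Phi^{\vee}\Phi'QD).
\end{displaymath}
The right hand side is the part of $Q\Phi^{\vee}\Phi'QD\in\mE$ annihilated by $\mathfr{m}$ on the
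left, so it lies in $\mB$. This proves claim~\eqref{thmmain.1}. Claim~\eqref{thmmain.2} follows from
the case $\rG=\mathbbm{1}$ and Proposition~\ref{prop10}\eqref{prop10.1}, since $\cT$ and $\Phi$ can
be fixed once for each of the finitely many cells.

{\em Step 4: prime ideals.} Repeat Step~3 with the object of $\bM^{\flat}$ corresponding to $E$ in
place of $\Psi$. This gives an algebra $R_0\supset E$ which is Morita equivalent to $R$ and belongs
to $\mE$. We show that every prime quotient $W$ of $R_0$ is simple.

As $W$ has finite length, it contains a simple $E$-$R_0$-subbimodule $U$. Since $U\in\mE$, there is
a surjection $Q^{\oplus n}\to U$ of $E$-$E$-bimodules. Since $W$ is prime, right multiplication
gives embeddings of $E$-$R_0$-bimodules
\begin{displaymath}
W\hookrightarrow\Hom_E(U,U)\hookrightarrow\Hom_E(Q,U)^{\oplus n}\cong(QU)^{\oplus n}.
\end{displaymath}
By Proposition~\ref{prop10}\eqref{prop10.2}, for the left action on $E$-$R_0$-bimodules, $W$ is a
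quotient of a sum of copies of $QU$. If $I$ is a nonzero ideal of $W$, then $UI\neq0$, so $UI=U$.
Therefore $W=WI=I$.

The ideals of $R_0$ satisfy the ascending chain condition, so some finite product of prime ideals
is zero. These primes are maximal, and claim~\eqref{thmmain.3} follows from the Chinese Remainder
Theorem.
\end{proof}

\subsection{Inflations}\label{s5.3}

The inductive limit in the following proof is an algebraic form of the standard construction of
outer actions on approximately finite dimensional operator algebras.

\begin{theorem}\label{thminfl}
Let $\cC$ be a finitary $2$-category, $\mJ$ the apex of some simple $2$-representation, and $\mL$ a
left cell in $\mJ$. The following are equivalent.
\begin{enumerate}[$($a$)$]
\item\label{thminfl.1} Every endomorphism of $\mathbf{C}_{\mL}$ is a direct sum of copies of the
identity, that is, $\mT_{\mL}\simeq\kmod$.
\item\label{thminfl.2} Every simple $2$-representation with apex $\mJ$ is equivalent to an inflation
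$\bN\otimes_KA$, where $\bN$ is finitary over a field $K\supset\Bbbk$.
\end{enumerate}
If these conditions hold, then $A$ can be chosen simple with center $K$.
\end{theorem}

\begin{proof}
Assume \eqref{thminfl.1}. In the proof of Theorem~\ref{thmmain} we then have $Q=E=D$ and
$\mB=\add(D)$. Let $A=\End(\Psi)=D^{\mathrm{op}}$ and let $K$ be its center. For $Y,Y'\in\bP$, the
$A$-$A$-bimodule $\Hom(\Psi Y,\Psi Y')$ is a finite sum of copies of $A$. Hence
\begin{displaymath}
\Hom(\Psi Y,\Psi Y')\cong\bN(Y,Y')\otimes_KA,
\end{displaymath}
where $\bN(Y,Y')$ is the finite dimensional $K$-space of morphisms commuting with $A$. These spaces
are closed under composition and contain the components of all $2$-morphisms. They are stable under
$1$-morphisms because $A$ acts by modifications. Splitting idempotents, we obtain a
$2$-representation $\bN$, finitary over $K$. As $\bM=\add(\Psi X_0)$, we have
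$\bM\simeq\bN\otimes_KA$.

For the converse, let $\bM$ be the idempotent completion of the inductive limit of
\begin{displaymath}
\bP\xrightarrow{\ Q\ }\bP\xrightarrow{\ Q\ }\bP\xrightarrow{\ Q\ }\cdots.
\end{displaymath}
The connecting morphisms are faithful. A nonzero invariant ideal meets some term, and then contains
this term and all later ones. So $\bM$ is simple with apex $\mJ$. Since a modification is determined
by one component, $\bM^{\flat}$ is the idempotent completion of the inductive limit of
$\bP^{\flat}=\add(Q)$ along $Q\circ{}_-$.

We claim that, for $\Phi,\Phi'\in\mT$, every natural transformation
$\eta:{}_-\circ\Phi\to{}_-\circ\Phi'$ on $\bM^{\flat}$ comes from a morphism $\Phi\to\Phi'$. The
component of $\eta$ at the object $Q$ of the first term is defined in some later term. The image of
$Q$ additively generates every term, so $\eta$ restricts to natural transformations $\eta'$ on that
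term and $\eta''$ on the next one. They satisfy
\begin{displaymath}
\eta''_{Q\circ Y}=\id_Q\circ_0\eta'_Y\qquad\text{ for }Y\in\add(Q).
\end{displaymath}
By right exactness, $\eta'$ and $\eta''$ extend uniquely to all $Y\in\mT$, and the equality
persists. For $Y=\Id$ it gives $\eta''_Q=\id_Q\circ_0\alpha$, where $\alpha=\eta'_{\Id}$. This
component determines $\eta$, which proves the claim.

Now assume that $\bM\simeq\bN\otimes_KA$ with $\bN$ finitary over $K$. Then $\bN$ is simple with
apex $\mJ$. By \eqref{eq4}, natural transformations on $\bN^{\flat}$ extend injectively to
$\bM^{\flat}$, so the claim holds for $\bN^{\flat}$ too. The case $\Phi=\Phi'=\Id$ gives $K=\Bbbk$.

Form $E$ and $\mE$ for $\bN$ as in the proof of Theorem~\ref{thmmain}. The algebra $E$ is finite
dimensional. The action functor $\mT\to\mE$ is full by the claim, and it is faithful because nonzero
objects of $\bN^{\flat}$ are faithful functors. It is also exact. Indeed, every object of
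$\bN^{\flat}$ is a summand of some $\Psi\circ Q$, and $Q\circ{}_-$ splits short exact sequences.
As the functor sends a projective generator to a projective generator, it is an equivalence. Hence
$E$, the image of the simple object $\Id$, is a simple algebra. So $E$ is a matrix algebra over
$\Bbbk$, and $\mT\simeq\mE\simeq\kmod$.
\end{proof}

\section{Simple $2$-representations of weakly fiat $2$-categories}\label{s6}

In this section $\cC$ is weakly fiat. Every two-sided cell $\mJ$ is then the apex of
$\bP=\mathbf{C}_{\mL}$ for each left cell $\mL\subset\mJ$. We again pass to the $\mJ$-simple
quotient.

\subsection{Strong regularity and a numerical condition}\label{s6.1}

Recall that $\mJ$ is {\em strongly regular} if its left cells are pairwise incomparable, its right
cells are pairwise incomparable, and each left cell meets each right cell in exactly one element.
Incomparability always holds, as recalled in Section~\ref{s3}, and then \eqref{eq1} shows that these
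intersections are nonempty.

Assume that $\mJ$ is strongly regular. For $\rH\in\mL$, let $P_{\rH}$ be the corresponding
indecomposable projective in $\overline{\bP}$. We use the following property of the Duflo involution
$\rG_{\mL}\in\mL$, see \cite[Section~3.3, Formula~(1)]{MM6}. If $S$ is the simple top of
$P_{\rG_{\mL}}$, then, for all $\rH\in\mL$,
\begin{equation}\label{eq6}
\rH S\cong P_{\rH}\qquad\text{ and }\qquad\rH S'=0\ \text{ for every simple }S'\not\cong S.
\end{equation}
Write $\overline{\bP}=B\text{-}\mathrm{mod}$ with $B$ basic, and $P_{\rG_{\mL}}=Be$. An exact functor
which sends simple modules to projective modules is given by a projective bimodule, see
\cite[Lemma~13]{MM5}. So $\rG_{\mL}$ acts by $Be\otimes_{\Bbbk}eB$. Strong regularity then gives
\begin{displaymath}
\rG_{\mL}\rG_{\mL}\cong\rG_{\mL}^{\oplus m},\qquad\text{ where }\quad m=\dim eBe.
\end{displaymath}
In the $\mJ$-simple quotient, $\End(\rG_{\mL})$ embeds into the endomorphism algebra of
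$Be\otimes_{\Bbbk}eB$. Hence $\dim\End(\rG_{\mL})\leq m^2$.

\subsection{Classification}\label{s6.2}

\begin{theorem}\label{thmfiat}
Let $\cC$ be weakly fiat, $\mJ$ a two-sided cell and $\mL\subset\mJ$ a left cell. The conditions
of Theorem~\ref{thminfl} are equivalent to each of the following.
\begin{enumerate}[$($a$)$]
\setcounter{enumi}{2}
\item\label{thmfiat.3} The assignment $A\mapsto\mathbf{C}_{\mL}\otimes_{\Bbbk}A$ is a bijection
between Morita classes of simple $\Bbbk$-algebras and equivalence classes of simple
$2$-representations with apex $\mJ$.
\item\label{thmfiat.4} The cell $\mJ$ is strongly regular, and $\dim\End(\rG_{\mL})=m^2$ in the
$\mJ$-simple quotient.
\end{enumerate}
If $\mJ$ is strongly regular and $m\neq0$ in $\Bbbk$, then all four conditions hold.
\end{theorem}

\begin{proof}
Clearly \eqref{thmfiat.3} implies \eqref{thminfl.2}. Assume \eqref{thminfl.1}. Since all
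$1$-morphisms have adjoints, every lax morphism is a morphism, see \cite{Ke}. So, by
Lemma~\ref{lem5}, every Tambara module lies in $\mT$ and is a sum of copies of $\Id$.

Let $\bM$ be any $2$-representation and $\Psi,\Psi'\in\Hom_{\cC}(\bP,\bM)$. The triples act on
$\Hom(\Psi X_0,\Psi'X_0)$ and, as in Subsection~\ref{s3.2}, each vector generates a finite
dimensional Tambara module. So this space is a sum of copies of $\Id$. The homomorphisms from $\Id$
to it are the modifications $\Psi\to\Psi'$. Hence evaluation is an isomorphism
\begin{equation}\label{eq7}
\Hom_{\bP}(Y,Y')\otimes_{\Bbbk}\Hom(\Psi,\Psi')\ \cong\ \Hom_{\bM}(\Psi Y,\Psi'Y').
\end{equation}

Let $\bM$ be simple with apex $\mJ$, and take $0\neq\Psi\in\bM^{\flat}$. Then \eqref{eq7} and
Lemma~\ref{lem2} give $\bM\simeq\bP\otimes_{\Bbbk}A$ for $A=\End(\Psi)$, which must be simple.
Conversely, let $A$ be a simple algebra. An invariant ideal of $\bP\otimes_{\Bbbk}A$ gives a
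$\Lambda$-submodule of $\End(X_0)\otimes_{\Bbbk}A$. Such a submodule has the form
$\End(X_0)\otimes_{\Bbbk}I$, and $I$ must be an ideal of $A$. So $\bP\otimes_{\Bbbk}A$ is simple. It
depends only on the Morita class of $A$, and it determines this class by \eqref{eq4}. This proves
\eqref{thmfiat.3}.

Next apply \eqref{eq7} to $\bM=\bS$. If $Y\in\bP$ and $\kappa\in\Hom_{\cC}(\bP,\bS)$ are
indecomposable, it shows that $\kappa(Y)$ is indecomposable and determines both $Y$ and $\kappa$ up
to isomorphism. By Lemma~\ref{lem6}, every element of $\mJ$ has this form. Left composition changes
only $Y$, and right composition changes only $\kappa$. So a left and a right cell have at most one
common element, and $\mJ$ is strongly regular.

Write $\rG=\rG_{\mL}$ and let $\eta$ be a natural endomorphism of the functor $\rG$ on $\bP$. By
\eqref{eq7}, the maps $\kappa(\eta_Y)$ define a natural endomorphism $\tilde\eta$ of left
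composition with $\rG$ on $\bS$. It satisfies
$\tilde\eta_{\rH\rH'}=\tilde\eta_{\rH}\circ_0\id_{\rH'}$. Let ${}^*\rG$ be the left adjoint of
$\rG$, put $\rE={}^*\rG\,\rG$, and let $\epsilon:\rE\to\mathbbm{1}$ be the counit. Choose a section
$s$ of $\rG\epsilon$ and set $\alpha=\rG\epsilon\circ\tilde\eta_{\rE}\circ s\in\End(\rG)$.
Naturality of $\tilde\eta$ with respect to $\epsilon\circ_0\id_{\rH}$ gives
$\alpha\circ_0\id_{\rH}=\tilde\eta_{\rH}$ for all $\rH\in\bS$. As a nonzero $\kappa$ is faithful,
$\alpha$ acts on $\bP$ by $\eta$. Therefore $\dim\End(\rG)=m^2$, which proves \eqref{thmfiat.4}.

Finally, let $\mJ$ be strongly regular and suppose that \eqref{thminfl.1} fails. We have to show
that $\dim\End(\rG)<m^2$ and that $m=0$ in $\Bbbk$.

The kernel of the morphism $\add(\mL)\to\bP$, $\rH\mapsto\rH S$, is contained in $\mathbf{I}$. By
\eqref{eq6} and comparison of dimensions, this morphism is full. So, for $\Phi\in\mT$, any map
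$f:S\to\Phi S$ defines a modification $\Id\to\Phi$ with components $\rH f$. This gives an embedding
\begin{equation}\label{eq8}
\Hom(S,\Phi S)\hookrightarrow\Hom_{\mT}(\Id,\Phi).
\end{equation}
Let $\Phi\neq0$. Then $\Phi S\neq0$, so it has a simple subobject $S'$. The left adjoint ${}^*\Phi$
gives an epimorphism ${}^*\Phi S'\to S$. Applying $\rG$, which commutes with ${}^*\Phi$, we get
$\rG S'\neq0$ and hence $S'\cong S$. By \eqref{eq8}, $\Id$ is the only simple object of $\mT$. As
\eqref{thminfl.1} fails, there is a non-split self-extension $\Phi$ of $\Id$. By \eqref{eq8} again,
$\Phi S$ is a non-split self-extension of $S$.

Suppose that $\dim\End(\rG)=m^2$. Then multiplication by any $x\in\mathrm{rad}(eBe)$ on the second
factor of $Be\otimes_{\Bbbk}eB$ comes from a $2$-morphism. This $2$-morphism vanishes at $S$, and
hence at $\Phi S$, because $\Phi$ is a morphism of $2$-representations. So $\mathrm{rad}(eBe)$
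annihilates $\Phi S$, and $\Phi S$ is semisimple. This is a contradiction.

To see that $m=0$ in $\Bbbk$, split the extension at $Be$. The functor $\Phi$ then acts on the local
algebra $O=\End(Be)$ by
\begin{displaymath}
x\mapsto\left(\begin{array}{cc}x&\partial x\\0&x\end{array}\right)
\end{displaymath}
for a derivation $\partial$ of $O$. Note that $\Phi Y\cong Y\oplus Y$ for every projective $Y$. If
$\partial$ preserved the radical, then $\Phi$ would send a minimal projective presentation of $S$ to
a radical morphism, and $\Phi S$ would have top $S\oplus S$. Hence $\partial x$ is invertible for
some $x$ in the radical. Left multiplication by $\partial x$ on $O$ is the commutator of $\partial$
with left multiplication by $x$, so its trace is zero. As $O$ is local of dimension $m$, this trace
is also $m$ times a nonzero scalar. Thus $m=0$ in $\Bbbk$.
\end{proof}

\begin{corollary}\label{cor14}
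Let $\Bbbk$ have characteristic zero and let $\cC$ be weakly fiat. Every simple $2$-representation
of $\cC$ is an inflation of a cell $2$-representation if and only if all two-sided cells of $\cC$
are strongly regular.
\end{corollary}

An inflation $\mathbf{C}_{\mL}\otimes_{\Bbbk}A$ by a simple algebra is finitary only if $A$ is a
matrix algebra, and then it is equivalent to $\mathbf{C}_{\mL}$. So Corollary~\ref{cor14} contains
\cite[Theorem~18]{MM5} in characteristic zero. Theorem~\ref{thmfiat} proves its conclusion in any
characteristic for the cells which satisfy \eqref{thmfiat.4}.

\begin{remark}\label{rem15}
{\rm
Theorem~\ref{thmmain} does not list the finite systems over a given simple algebra. That problem
includes the classification of its finite groups of outer automorphisms. Also, condition
\eqref{thmfiat.4} is shown to be necessary for the statement about all simple $2$-representations.
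We do not claim that it is necessary for the statement about finitary ones alone.
}
\end{remark}

\section{Examples}\label{s7}

\subsection{A strongly regular cell in positive characteristic}\label{s7.1}

Let $\Bbbk$ have characteristic $p$ and let $\Gamma$ be the cyclic group of order $p$. Let $\cC$ be
a strict model of the monoidal category of $\Gamma$-modules in $\add(\Bbbk\oplus\Bbbk\Gamma)$. It is
fiat. Its two-sided cells are $\{\Bbbk\}$ and $\{\rF\}$, where $\rF=\Bbbk\Gamma$. Both have one
element, so they are strongly regular and satisfy the numerical condition of \cite{MM5}.

The cell $2$-representation for $\{\Bbbk\}$ is annihilated by $\rF$. For a nonzero $f:\rF\to\rF$,
the image of $\id_{\rF}\otimes f$ is nonzero and free, and hence is a summand of both the source and
the target. So $\add(\rF)$ has no proper nonzero invariant ideal, and the cell $2$-representation
for $\{\rF\}$ is $\Bbbk\Gamma\text{-}\mathrm{proj}$. This category is not semisimple.

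On the other hand, $\cC$ acts on $\kmod$ through the forgetful functor. This is one of the exact
module categories classified in \cite{EO}. It is simple transitive and semisimple, and it is not
annihilated by $\rF$. So it is not a cell $2$-representation, and \cite[Theorem~18]{MM5} fails for
$\cC$.

Here $m=p$ and $\dim\End(\rF)=p<m^2$. The step of the proof in \cite{MM5} which breaks down is the
appeal to \cite[Theorem~13]{MM3}, according to which $\dim\End(\rF)$ would be a square.

\subsection{Soergel bimodules}\label{s7.2}

Let $\Bbbk=\mathbb{C}$. For Soergel bimodules over the coinvariant algebra of $S_n$, the two-sided
cells are strongly regular and are indexed by partitions of $n$. By Theorem~\ref{thmfiat}, the
simple $2$-representations of arbitrary size are classified by pairs consisting of a partition of
$n$ and a Morita class of simple complex algebras. The same theorem applies to the finitary
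quotients of $2$-Kac-Moody algebras from \cite[Theorem~21]{MM5}.

In type $B_2$ all simple transitive $2$-representations are cell $2$-representations, see
\cite{Zi}. However, the middle two-sided cell is not strongly regular. The inductive limit from
Subsection~\ref{s5.3} therefore gives a simple $2$-representation with this apex which is not an
inflation of any finitary one.

\end{document}
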